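\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, enumerate, url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Derivative of rational circle maps]{Extreme values of the derivative of rational circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational function that maps the unit circle into itself is a quotient of two finite Blaschke products. For every choice of the two degrees, we find all possible pairs formed by the minimum and the maximum of the derivative of its argument. This removes the hypothesis of having no poles in the disk from a theorem of Kovalev and Yang. The sharp bounds grow exponentially with the smaller degree. When both degrees are positive, the bounds are attained by just one family of quotients of hypergeometric polynomials, up to rotations and reciprocals.
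\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $\T$ its boundary. A \emph{rational circle map of type $(n,k)$} is a function
\[
R(z)=\alpha\prod_{i=1}^n\frac{z-a_i}{1-\overline{a_i}z}\,\prod_{j=1}^k\frac{1-\overline{b_j}z}{z-b_j},
\]
where $\alpha\in\T$, $a_i,b_j\in\D$, and $a_i\ne b_j$ for all $i,j$. Every rational function with $R(\T)\subset\T$ has this form, and the finite Blaschke products are those with $k=0$. Throughout, $N=n+k$ is the degree of $R$ and $d=n-k$ is its winding number.

\begin{definition}
For a rational circle map $R$ put $D_R(z)=zR'(z)/R(z)$ and
\[
M(R)=\max_{\T}D_R,\qquad m(R)=\min_{\T}D_R .
\]
\end{definition}

On $\T$ the function $D_R$ is real, being the derivative of $\arg R$ with respect to $\arg z$, and $|D_R|=|R'|$. Its mean value is $d$, so $m(R)<d<M(R)$ unless $R$ is the monomial $\alpha z^d$. The sign of $m(R)$ decides whether a map with $d=1$ is a homeomorphism or a diffeomorphism of $\T$; see~\cite{KY19}, where such quotients are studied.

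Kovalev and Yang~\cite[Theorem 1.2]{KY} proved that the pairs $(m,M)$ realized by Blaschke products of degree $n$ are exactly the solutions of
\begin{equation}\label{KY}
\frac{n}{M-n+1}\le m\le n-1+\frac nM,\qquad 0<m\le n\le M .
\end{equation}
Their proof of~\eqref{KY} rests on the fact that all solutions of $zB(z)=\lambda$, $\lambda\in\T$, lie on $\T$ and contribute positive terms to a partial fraction expansion~\cite{DGM}. Neither property survives when poles are allowed in $\D$. There are sharp estimates of $|R'|$ in terms of the positions of the poles~\cite{BE} and, for Blaschke products, in terms of the critical values~\cite{Dubinin}. We know of no earlier description of the pairs $(m,M)$ when $n,k\ge1$.

Our main result gives this description for all types. For $\epsilon>0$ define
\begin{equation}\label{Lambda}
\Lambda_{n,k}(\epsilon)=
\begin{cases}
9^k\,\dfrac{(1+d-\epsilon)\,\epsilon}{1-\epsilon}, & n>k,\ \epsilon<1;\\[3mm]
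9^n\,\dfrac{(1-d+\epsilon)\,\epsilon}{1+\epsilon}, & n\le k,\ \epsilon\le\frac12,\quad\text{or } n=0;\\[3mm]
9^{n-1}\,\dfrac{(1-d+\epsilon)(2-\epsilon)}{1-\epsilon}, & 1\le n\le k,\ \frac12<\epsilon<1;\\[3mm]
\infty, & n\ge1,\ \epsilon\ge1 .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $n,k\ge0$, $n+k\ge1$, and $d=n-k$.

(i) If $R$ is a rational circle map of type $(n,k)$ and not a monomial, then $m=m(R)$ and $M=M(R)$ satisfy $m<d<M$ and
\begin{align}
M-m&\le\Lambda_{n,k}(d-m),\label{main-a}\\
M-m&\le\Lambda_{k,n}(M-d).\label{main-b}
\end{align}
When $n,k\ge1$, inequality~\eqref{main-a} is strict unless $n=1$ and $\frac12<d-m<1$, and inequality~\eqref{main-b} is strict unless $k=1$ and $\frac12<M-d<1$.

(ii) Conversely, every pair of real numbers $(m,M)$ that meets all conditions in (i) equals $(m(R),M(R))$ for some rational circle map $R$ of type $(n,k)$.
\end{theorem}

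For $k=0$, inequalities~\eqref{main-a} and~\eqref{main-b} are the two halves of the first condition in~\eqref{KY}. Thus the case $nk=0$ is the theorem of Kovalev and Yang, which we use rather than reprove. Everything with $n,k\ge1$ is proved below.

Call $R$ \emph{extremal} if it attains equality in~\eqref{main-a} or~\eqref{main-b}. Extremal Blaschke products are quotients of hypergeometric polynomials~\cite[Theorem 1.4]{KY}. The same is true of all extremal circle maps.

\begin{theorem}\label{thm:unique}
Let $R$ be of type $(n,k)$ with $n,k\ge1$, and let $\epsilon=d-m(R)$. Equality holds in~\eqref{main-a} if and only if $n=1$, $\frac12<\epsilon<1$, and
\[
R(z)=\alpha\,\frac{q(\beta z)}{p(\beta z)}\qquad\text{for some }\alpha,\beta\in\T,
\]
where
\begin{equation}\label{pq}
p(z)={}_2F_1(-k-1,\epsilon;2-k-\epsilon;z),\qquad q(z)=z^{k+1}p(1/z).
\end{equation}
Equality holds in~\eqref{main-b} for $R$ exactly when it holds in~\eqref{main-a} for $1/R$.
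\end{theorem}

\begin{remark}
The polynomial~\eqref{pq} continues the family of~\cite{KY} from the range $\nu>-1$ of their parameter to $\nu=\epsilon-2\in(-\frac32,-1)$. The threshold $\epsilon=\frac12$ in~\eqref{Lambda} is the point where the zeros of an associated Gegenbauer polynomial leave $(-1,1)$.
\end{remark}

\begin{remark}
The number $9$ first appeared in work of Bondarenko and Viazovska~\cite{BV}. They proved that $f'(0)\le\frac12\,9^jf(1)$ for odd increasing rational functions of degree at most $2j$ on $[-1,1]$, and that the growth rate is correct. Without oddness, their bound for degree $2j$ is of order $81^j$. Lemma~\ref{lem:line} is an exact analogue on the whole line that needs no symmetry. Our choice of nodes in its proof is modeled on theirs, and Lemma~\ref{lem:nine} transfers their construction to the circle.
\end{remark}

Here is what Theorem~\ref{thm:main} says about circle diffeomorphisms.

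\begin{corollary}
Let $R$ be a rational circle map with winding number $1$ and degree $2k+1\ge3$.
\begin{enumerate}[(a)]
\item If $R$ is a diffeomorphism of $\T$, then $\max_\T|R'|\cdot\min_\T|R'|<9^k$.
\item If $M(R)\le(1-9^{-k})^{-1/2}$, then $R$ is a diffeomorphism of $\T$.
\end{enumerate}
Both constants are sharp.
\end{corollary}

\begin{proof}
For $0<m<1$, inequality~\eqref{main-a} reads $Mm<9^k-(9^k-1)m^2$. For $M\le\frac32$, inequality~\eqref{main-b} reads $Mm>9^k-(9^k-1)M^2$. This gives (a) and (b). Sharpness follows from Lemma~\ref{lem:approach}, applied to the types $(k+1,k)$ and $(k,k+1)$.
\end{proof}

Section~\ref{sec:prelim} contains the inequality on the line. In Section~\ref{sec:max} we use it to produce a maximizer, and then lower the type of the maximizer by cutting a piece out of the disk. This works for $n\ge2$. The case $n=1$ is settled in Section~\ref{sec:one}, which completes part (i) of Theorem~\ref{thm:main}. The hypergeometric maps are constructed in Section~\ref{sec:hyper}. Part (ii) is proved in Section~\ref{sec:prescribed} and Theorem~\ref{thm:unique} in Section~\ref{sec:unique}.

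\section{Preliminaries}\label{sec:prelim}

In terms of the Poisson kernel $P(a,z)=(1-|a|^2)/|z-a|^2$,
\begin{equation}\label{poisson}
D_R(z)=\sum_{i=1}^nP(a_i,z)-\sum_{j=1}^kP(b_j,z),\qquad z\in\T .
\end{equation}
Since $D_{1/R}=-D_R$, inequality~\eqref{main-b} for $R$ is~\eqref{main-a} for $1/R$. So we concentrate on~\eqref{main-a}.

For $0<\epsilon<1$, let $\cR_{n,k}(\epsilon)$ be the set of maps of type $(n,k)$ with $D_R\ge d-\epsilon$ on $\T$. Unimodular constants count as maps of type $(0,0)$. This set is invariant under rotations. The theorem of Kovalev and Yang gives
\begin{equation}\label{base}
\max\{D_R(1)\colon R\in\cR_{n,k}(\epsilon)\}=d-\epsilon+\Lambda_{n,k}(\epsilon)\qquad\text{if }nk=0,
\end{equation}
because the right side is $n/(1-\epsilon)$ for $k=0$ and $-k/(1+\epsilon)$ for $n=0$.

For $n,k\ge1$ and $0<\epsilon<1$ we have
\begin{equation}\label{recur}
9\Lambda_{n-1,k-1}(\epsilon)\le\Lambda_{n,k}(\epsilon),
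\end{equation}
with equality unless $n=1$ and $\epsilon>\frac12$. In that case~\eqref{recur} follows from $(2-\epsilon)(1+\epsilon)-9\epsilon(1-\epsilon)=2(1-2\epsilon)^2$.

We pass between the circle and the line as follows. If a circle map $T$ omits $-1$ on $\T$, write $T(z)=(1+if(x))/(1-if(x))$ with $z=(1+ix)/(1-ix)$. Then $f$ is a real rational function of the same degree as $T$, bounded on $\R$, and
\begin{equation}\label{cayley}
f'(x)=\frac{1+f(x)^2}{1+x^2}\,D_T(z).
\end{equation}

\begin{lemma}\label{lem:line}
Let $f$ be a real rational function of degree at most $2j$ that is bounded on $\R$. If $f'\ge-1$ on $\R$, then $f'\le9^j-1$ on $\R$.
\end{lemma}

\begin{proof}
It suffices to estimate $f'(0)$, for $j\ge1$. Put $r(x)=1+(f(x)-f(-x))/(2x)$. Then $xr(x)$ is nondecreasing and $r(x)\to1$ as $x\to\infty$. Suppose that $r_0:=r(0)=1+f'(0)>9^j$. Let $x_0=0$, and for $1\le p\le j$ let $x_p$ be the least positive point where $r$ takes the value $r_p:=3\cdot9^{j-p}$. These points increase with $p$, and the monotonicity of $xr(x)$ gives $x_{p+1}\ge9x_p$.

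Consider the Loewner kernel $L_f(x,y)=(f(x)-f(y))/(x-y)$, with $L_f(x,x)=f'(x)$. For $0\le p,q\le j$, let $A_{pq}$ be the average of the four numbers $L_f(\pm x_p,\pm x_q)$.

The matrix $A$ is not positive definite. Indeed, on $\R$ we have $f=\mathrm{const}+f_++\overline{f_+}$, where $f_+$ collects the principal parts in the upper half-plane and has degree at most $j$. The kernel $L_{f_+}$ has rank at most $j$. Hence $A=A_++A_+^*$, where $A_+$ has a null vector $\xi\ne0$, and $\xi^*A\xi=0$.

We reach a contradiction by showing that $A$ is positive definite. Its entries satisfy $A_{0q}=r_q-1$ for $q\ge0$, $A_{qq}\ge r_q/2-1$ for $q\ge1$, and
\[
A_{pq}=r_q-1-\frac{r_p-r_q}{x_q^2/x_p^2-1},\qquad 1\le p<q .
\]
For $\xi\in\R^{j+1}$ put
\[
S_q=\xi_0+\dots+\xi_q,\quad T_q=(-1)^q3^{j-q}S_q,\quad \eta_q=(-1)^q3^{j-q}\xi_q,
\]
so that $\eta_q=T_q+\frac13T_{q-1}$ for $q\ge1$. Write $\Sigma=\sum_{q=1}^j(T_q-T_{q-1})^2$. The identity
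\[
r_q\left(S_q^2-S_{q-1}^2-\tfrac12\xi_q^2\right)=\tfrac12(T_q-T_{q-1})^2+T_q^2-T_{q-1}^2
\]
and telescoping give
\begin{equation}\label{form}
\sum_{p,q}A_{pq}\xi_p\xi_q\ge(r_0-9^j)\xi_0^2+\frac\Sigma2+2\sum_{p=1}^{j-1}\eta_p\sum_{q>p}(-1)^{q-p-1}E_{pq}\eta_q,
\end{equation}
where $E_{pq}=3(3^{q-p}-3^{p-q})/(x_q^2/x_p^2-1)$. Since $x_{q+1}\ge9x_q$, we have $E_{p,p+1}\le\frac1{10}$ and $E_{p,q+1}\le\frac14E_{pq}$.

Let $u_l=\eta_{l+1}-\eta_l$. The last inner sum in~\eqref{form} equals $\sigma_{pp}\eta_p+\sum_{l\ge p}\sigma_{pl}u_l$, where $\sigma_{pl}=\sum_{q>l}(-1)^{q-p-1}E_{pq}$. These alternating sums satisfy $\sigma_{pp}\ge\frac34E_{p,p+1}$ and $|\sigma_{pl}|\le4^{p-l}E_{p,p+1}$. Completing the square in $\eta_p$ and using Young's convolution inequality twice, we find that the last term of~\eqref{form} is at least
\[
-\frac1{15}\sum_{p=1}^{j-1}\Big(\sum_{l=p}^{j-1}4^{p-l}|u_l|\Big)^2\ge-\frac1{15}\Big(\frac43\Big)^2\sum_{l=1}^{j-1}u_l^2\ge-\frac1{15}\Big(\frac43\Big)^4\Sigma\ge-\frac\Sigma4 .
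\]
So the form is at least $(r_0-9^j)\xi_0^2+\Sigma/4$, which is positive for $\xi\ne0$.
\end{proof}

\section{Maximizers and their nets}\label{sec:max}

In this section $n,k\ge1$ and $0<\epsilon<1$ are fixed, $m=d-\epsilon$, and we omit the argument $\epsilon$ of $\Lambda$ and $\cR$. A \emph{maximizer} is a map that maximizes $D_R(1)$ over $\cR_{n,k}$. For a maximizer, $D_R(1)=M(R)$. Our induction hypothesis will be
\begin{equation}\label{IH}
M(S)-m\le\Lambda_{n-i,k-i}\quad\text{for all }S\in\cR_{n-i,k-i},\ \ 1\le i\le\min(n,k).
\end{equation}

\begin{lemma}\label{lem:exist}
Assume~\eqref{IH}. If $M(R)-m\ge\Lambda_{n,k}$ for some $R\in\cR_{n,k}$, then a maximizer exists.
\end{lemma}

\begin{proof}
Let $\Lambda^*\le\infty$ be the supremum of $D_R(1)-m$ over $\cR_{n,k}$. If $\Lambda^*=\Lambda_{n,k}$, a rotation of the given map is a maximizer. So let $\Lambda^*>\Lambda_{n,k}$, and take a maximizing sequence $R_\nu$ whose zeros and poles in $\D$ converge in $\overline\D$.

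Write $R_\nu=S_\nu T_\nu$, where $T_\nu(1)=1$ and $T_\nu$ collects the factors whose zero or pole tends to $\T$. Along a subsequence $S_\nu$ converges near $\T$ to a circle map $S$. Off a finite subset of $\T$ we have $D_{T_\nu}\to0$, so $D_S\ge m$.

By~\eqref{poisson}, the positive measures $(D_{R_\nu}-m)|dz|$ converge weakly to $(D_S-m)|dz|$ plus point masses that are integer multiples of $2\pi$. Their total mass is $2\pi\epsilon<2\pi$, so there are no point masses. Therefore $T_\nu$ is of type $(j,j)$ for some $j\ge0$, and $S\in\cR_{n-i,k-i}$ for some $i\ge j$. If $i=0$, then $S$ is a maximizer.

Suppose $i\ge1$ and put $A=\Lambda_{n-i,k-i}$. By~\eqref{IH}, $D_{T_\nu}\ge m-D_{S_\nu}\ge-A-o(1)$ uniformly on $\T$. Since $D_{T_\nu}$ has mean zero and tends to $0$ almost everywhere, it tends to $0$ in $L^1(\T)$. Hence $T_\nu\to1$ uniformly on $\T$. The functions $f_\nu$ associated with $T_\nu$ in~\eqref{cayley} tend to $0$ uniformly and satisfy $f_\nu'\ge-A-o(1)$. Lemma~\ref{lem:line} gives $D_{T_\nu}(1)=f_\nu'(0)\le(9^j-1)A+o(1)$. Thus $\Lambda^*\le9^jA\le\Lambda_{n,k}$ by~\eqref{recur}, a contradiction.
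\end{proof}

By a \emph{form} we mean a homogeneous polynomial in $\cos s$ and $\sin s$. A map of type $(n,k)$ can be written as $R(e^{2is})=E(s)/\overline{E(s)}$, $s\in\R$, where $E=U+iW$ and $U,W$ are coprime real forms of degree $N$. Then $D_R(e^{2is})=(\arg E)'(s)$.

\begin{lemma}\label{lem:contact}
If $R$ is a maximizer, then $D_R-m$ has $N$ double zeros on $\T$ and no other zeros. The zeros and poles of $R$ in $\D$ are simple and different from $0$. Moreover, $D_R(e^{2is})-m=H(s)^2/|E(s)|^2$ for a real form $H$ of degree $N$.
\end{lemma}

\begin{proof}
Replace $E$ by $E+t(U_1+iW_1)$, where $U_1,W_1$ are real forms of degree $N$ and $t>0$ is small. This preserves the type and changes $D_R$ by $t\,(Q/|E|^2)'+O(t^2)$, where $Q=UW_1-WU_1$. Since $U$ and $W$ are coprime, $Q$ can be any real form of degree $2N$, that is, any real trigonometric polynomial of order $N$ in $2s$.

Suppose $D_R-m$ has fewer than $N$ distinct zeros on $\T$. By Hermite interpolation we can make $(Q/|E|^2)'$ positive at these zeros and at $z=1$. The perturbed map then lies in $\cR_{n,k}$ and has a larger value of $D_R(1)$, which is impossible.

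So there are at least $N$ zeros on $\T$, each of even order. The degree of the rational function $D_R$ is the number of distinct zeros and poles of $R$ in $\mathbb C\setminus\{0\}$, which is at most $2N$. All claims follow.
\end{proof}

We now decompose the disk into cells. This is a version, for the multivalued function $G(z)=z^{-m}R(z)$, of the nets of Eremenko and Gabrielov~\cite{EG}. Let $R$ be a maximizer and $v=\log|G|$. The function $v$ is harmonic in $\D$ apart from $N+1$ logarithmic singularities, at $0$, $a_i$, and $b_j$. It has no critical points in $\D$, because $zG'/G=D_R-m$. On $\T$ it vanishes and has outer normal derivative $D_R-m=|\nabla v|$.

Call the $N$ zeros of $D_R-m$ \emph{vertices}. Near a vertex, the set $\{v=0\}$ cuts $\D$ into three sectors. In the middle sector $v>0$, and in the two sectors along $\T$ we have $v<0$. Consequently $\{v=0\}\cap\D$ consists of $N$ disjoint \emph{crosscuts} with ends at vertices (both ends may be at the same vertex), and possibly some closed curves. The crosscuts divide $\D$ into $N+1$ simply connected pieces. By the maximum principle, every component of $\{v\ne0\}\cap\D$ contains a singularity. So there are no closed curves, and each piece contains exactly one singularity.

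Call the pieces \emph{cells}, \emph{positive} or \emph{negative} according to the sign of $v$. The \emph{central} cell contains $0$ and has the sign of $m$. There are $n$ noncentral negative cells, which a branch of $G$ maps conformally onto $\D$. There are $k$ noncentral positive cells, which it maps conformally onto the exterior of $\overline\D$ in the sphere. Every negative cell borders on an arc of $\T$, and no positive cell does. Cells that share a crosscut have opposite signs, and this adjacency makes the cells into a tree. We root the tree at the central cell.

\begin{lemma}\label{lem:tree}
A noncentral positive cell has at most one child. If its parent is noncentral, it has exactly one child.
\end{lemma}

\begin{proof}
Let $\ell$ denote length in the metric $|\nabla v|\,|dz|$. Then $\ell(\T)=2\pi\epsilon$, and each noncentral cell has perimeter $2\pi$.

Let $C$ be a noncentral negative cell and $\gamma$ the crosscut between $C$ and its parent. The component of $\D\setminus\gamma$ containing $C$ is bounded by $\gamma$ and an arc $I_C\subset\T$. The outward flux of $\nabla v$ from this component is $\ell(\gamma)+\ell(I_C)$. It is also an integer multiple of $2\pi$, since $0$ lies outside. Hence $\ell(\gamma)\ge2\pi-\ell(I_C)$. Two children of one cell have nonoverlapping arcs $I_C$. So a positive cell with two children has perimeter at least $4\pi-2\pi\epsilon>2\pi$, and must be central.

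If a noncentral positive cell has no children, it shares a crosscut of length $2\pi$ with its parent. The parent also borders on an arc of $\T$, so its perimeter exceeds $2\pi$, and it is central.
\end{proof}

\begin{proposition}\label{prop:two}
Assume~\eqref{IH} and $n\ge2$. Then every maximizer satisfies $M(R)-m<\Lambda_{n,k}$.
\end{proposition}

\begin{proof}
We first find a negative leaf $C_1$ of the tree, with noncentral parent $C_2$ and grandparent $C_3$, such that
\begin{equation}\label{alt}
1\notin\partial C_1\qquad\text{or}\qquad C_3\text{ is noncentral.}
\end{equation}
By Lemma~\ref{lem:tree}, every leaf below a noncentral negative cell is negative, and its parent and grandparent are noncentral. So we are done if some noncentral negative cell has a child. This is the case when $m>0$, because the parent of any of the $k$ noncentral positive cells is then noncentral. Otherwise $m<0$, and all $n\ge2$ noncentral negative cells are leaves with noncentral parents. Since $1$ is not a vertex, it lies on the boundary of only one cell, and we choose a leaf other than this cell.

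The cell $C_2$ is bounded by two crosscuts: $\gamma_1$, shared with $C_1$, and $\gamma_2$, shared with $C_3$. The ends of $\gamma_1$ are distinct, since otherwise $\gamma_1$ would enclose a positive cell with only one side. At each end the middle sector belongs to $C_2$, so $\gamma_2$ has the same ends as $\gamma_1$. The cell $C_1$ is bounded by $\gamma_1$ and an open arc $I\subset\T$ without vertices.

Let $\Omega=\D\setminus\overline{C_1\cup C_2}$, and let $\varphi\colon\D\to\Omega$ be conformal with $\varphi(0)=0$. The function
\[
S(z)=R(\varphi(z))\,(z/\varphi(z))^m
\]
is meromorphic in $\D$ with $n-1$ zeros and $k-1$ poles, and $\log|S|-m\log|z|=v\circ\varphi$. Hence $S$ is a rational circle map of type $(n-1,k-1)$. Since $v$ is negative in $\Omega$ near every boundary point other than a vertex, $S\in\cR_{n-1,k-1}$.

Let $g=-\log|z|$ and $g_\Omega$ be the Green functions of $\D$ and $\Omega$ with pole at $0$. Applying~\eqref{IH} to $S$, we obtain
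\begin{equation}\label{green}
|\nabla v|\le\Lambda_{n-1,k-1}|\nabla g_\Omega|\quad\text{on $\partial\Omega$, away from the vertices.}
\end{equation}
We must estimate $M(R)-m=|\nabla v(1)|/|\nabla g(1)|$.

If $1\notin I$, then $1\in\partial\Omega$, and $g_\Omega\le g$ implies $|\nabla g_\Omega(1)|\le|\nabla g(1)|$. So $M(R)-m\le\Lambda_{n-1,k-1}<\Lambda_{n,k}$.

Let $1\in I$. Then $C_3$ is noncentral by~\eqref{alt}. Choose a branch of $G$ on the simply connected domain $\Omega'=C_1\cup\gamma_1\cup C_2\cup\gamma_2\cup C_3$. The arcs $G(I)$ and $G(\gamma_2)$ coincide, both being complementary to $G(\gamma_1)$ in $\T$. Let $\psi$ be a M\"obius map of $\D$ onto the upper half-plane that sends $G(I)$ to $(0,\infty)$ and $G(1)$ to $1$. Then $w=\log\psi(G)$ maps $\Omega'$ conformally onto the strip $0<\im w<3\pi$. The cells $C_1,C_2,C_3$ go to the three consecutive strips of height $\pi$, and $w(1)=0$.

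Use $w$ as the coordinate. The ratios of gradients above are unchanged. The function $v$ has period $2\pi i$, so $|\nabla v(0)|=|\nabla v(2\pi i)|$. The functions $g$ and $g_\Omega$ are bounded, positive and harmonic in the strips $0<\im w<3\pi$ and $2\pi<\im w<3\pi$, respectively, and vanish on the lower sides. On the common upper side their boundary values satisfy $h\ge h_\Omega\ge0$, with $h_\Omega\not\equiv0$. The Poisson formula for a strip yields
\[
|\nabla g(0)|=\int_\R\frac{h(\xi)\,d\xi}{18\pi(1+\cosh(\xi/3))}>\frac19\int_\R\frac{h_\Omega(\xi)\,d\xi}{2\pi(1+\cosh\xi)}=\frac19|\nabla g_\Omega(2\pi i)| .
\]
The point $w=2\pi i$ lies on $\gamma_2\subset\partial\Omega$. By~\eqref{green} and~\eqref{recur}, $M(R)-m<9\Lambda_{n-1,k-1}\le\Lambda_{n,k}$.
\end{proof}

\section{Circle maps with one zero}\label{sec:one}

Let $n=1$, $k\ge1$, $0<\epsilon<1$, and put
\[
m=1-k-\epsilon,\qquad \mu=1-m=k+\epsilon>1 .
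\]
Consider $R\in\cR_{1,k}(\epsilon)$ with $R(0)\ne0$, rotated so that $R(1)=1$ and $D_R(1)=M:=M(R)$. The map $S=z/R$ has degree $k+2$ and winding number $k$, with $S(0)=0$ and $S(\infty)=\infty$. Write $z=e^{2is}$ and $S=e^{2i\Theta(s)}$ with $\Theta(0)=0$. Then $\Theta(\pi)=k\pi$ and $\Theta'=1-D_R\le\mu$ on $\R$. Primes in this section denote derivatives in $s$.

The function
\[
\Phi=\mu\cot\Theta=i\mu\,\frac{S+1}{S-1}
\]
is meromorphic and $\pi$-periodic, has $k+2$ poles modulo $\pi$, and tends to $\mp i\mu$ as $\im s\to\pm\infty$. So its residues add up to $\mu$. If its poles $s_j$ are simple, with residues $c_j$, then $\Phi=\sum c_j\cot(s-s_j)$. At a simple real pole $c_j=\mu/\Theta'(s_j)$, so $c_j>0$ implies $c_j\ge1$. We write $e_j=c_j-1$ and $s_0=0$. Finally,
\begin{equation}\label{V}
V:=\Phi'+\Phi^2+\mu^2=\frac{\mu\,(D_R-m)}{\sin^2\Theta}
\end{equation}
is nonnegative on $\R$ and tends to $0$ as $\im s\to\pm\infty$.

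Suppose $M>1$. Then $\Theta'(0)=\Theta'(\pi)<0$, so $\Theta$ crosses each of the levels $0,\pi,\dots,k\pi$ upward inside $(0,\pi)$. Together with $s_0$, this accounts for all poles of $\Phi$. Thus the poles are real and simple, and $e_j\ge0$ for $1\le j\le k+1$. Put $\lambda=-c_0=\mu/(M-1)$. Adding the residues gives
\begin{equation}\label{lambda}
\lambda=1-\epsilon+\sum_{j=1}^{k+1}e_j,\qquad M-m=\mu\,\frac{\lambda+1}{\lambda}.
\end{equation}

\begin{proposition}\label{prop:large}
Every $R\in\cR_{1,k}(\epsilon)$ satisfies $M(R)-m\le\mu(2-\epsilon)/(1-\epsilon)$. Equality holds only if $M(R)>1$ and $c_1=\dots=c_{k+1}=1$.
\end{proposition}

\begin{proof}
If $M(R)\le1$, then $M(R)-m\le\mu$. If $M(R)>1$, then $R(0)\ne0$ by~\eqref{poisson}, and~\eqref{lambda} applies.
\end{proof}

For $\epsilon>\frac12$ this bound is $\Lambda_{1,k}(\epsilon)$. For smaller $\epsilon$ we use the fact that $V$ is a perfect square when $R$ is a maximizer.

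\begin{proposition}\label{prop:small}
If $\epsilon\le\frac12$ and $R$ is a maximizer in $\cR_{1,k}(\epsilon)$, then $M-m<9\mu\epsilon/(1+\epsilon)=\Lambda_{1,k}(\epsilon)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:contact}, $R(0)\ne0$ and $D_R-m=H^2/|E|^2$. Also $|E|\sin\Theta=\pm\im(e^{is}\overline E)$ is a real form of degree $N+1$. Hence
\begin{equation}\label{square}
\Psi^2=\Phi'+\Phi^2+\mu^2,
\end{equation}
where $\Psi$ is meromorphic, real on $\R$, satisfies $\Psi(s+\pi)=-\Psi(s)$, and tends to $0$ as $\im s\to\pm\infty$. At a simple pole $s_j$ of $\Phi$, the residue $\beta_j$ of $\Psi$ satisfies $\beta_j^2=c_je_j$. If all poles are simple, then $\Psi=\sum\beta_j\csc(s-s_j)$. In Cases 1 and 2 we write
\[
\Phi_1=\sum_{j\ge1}c_j\cot(s-s_j),\qquad\Psi_1=\sum_{j\ge1}\beta_j\csc(s-s_j).
\]

\smallskip
\emph{Case 1: $M>1$.} Here~\eqref{lambda} holds, and in particular $\lambda\ge\frac12$. All sums below are over $1\le j\le k+1$. Put
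\[
e=\sum e_j=\lambda-1+\epsilon,\qquad X_j=c_j\csc^2s_j,\qquad X=\sum X_j .
\]
Since $\Theta''(0)=0$, we have $\Phi_1(0)=0$. Comparing the coefficients of $s^{-1}$ and $s^0$ in~\eqref{square} gives
\begin{equation}\label{sumrules}
\Psi_1(0)=-\sum\beta_j\csc s_j=0,\qquad\mu^2-\lambda^2+(2\lambda-1)X=2\beta_0\Psi_1'(0),
\end{equation}
where $\beta_0^2=\lambda(\lambda+1)$. From $|\cos s|\le1-\frac12\sin^2s$ we get
\[
|\Psi_1'(0)|\le\sum|\beta_j|\left(\csc^2s_j-\tfrac12\right).
\]
Next, $\mu^2-\lambda^2+|\beta_0|\sum|\beta_j|>0$. This is clear for $\lambda\le1$. For $\lambda>1$ it follows from $\sum|\beta_j|\ge\sqrt{e(e+1)}\ge\sqrt{\lambda(\lambda-1)}$, which gives $|\beta_0|\sum|\beta_j|\ge\lambda^2-1$. Therefore
\begin{equation}\label{case1}
(2\lambda-1)X<2|\beta_0|\sum\chi(e_j)X_j,\qquad\chi(t):=\sqrt{t/(1+t)} .
\end{equation}

We claim that $\sum\chi(e_j)X_j\le\chi(e/2)X$. The function $\chi$ is increasing and concave, so this is clear if all $e_j\le e/2$. Otherwise $e_l>e/2$ for one index $l$. Since $|\beta_j\csc s_j|=\sqrt{e_jX_j}$, the first relation in~\eqref{sumrules} and the Cauchy--Schwarz inequality give $e_lX_l\le(e-e_l)(X-X_l)$. Hence $X_l\le X/2$, and
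\[
\sum\chi(e_j)X_j\le\chi(e_l)X_l+\chi(e-e_l)(X-X_l)\le\frac{\chi(e_l)+\chi(e-e_l)}2\,X\le\chi(e/2)X .
\]
Now~\eqref{case1} yields $(2\lambda-1)^2(e+2)<4\lambda(\lambda+1)e$. With $e=\lambda-1+\epsilon$, this simplifies to $(1+\epsilon)(\lambda+1)<9\epsilon\lambda$. By~\eqref{lambda}, that is the required inequality.

\smallskip
\emph{Case 2: $M=1$.} We must show that $\epsilon>\frac18$. Now $\Theta$ is increasing and $\Theta'(0)=\Theta''(0)=0$. So $\Phi$ has a triple pole at $0$ and simple real poles $s_1,\dots,s_{k-1}$ with $c_j\ge1$. Its residue at $0$ satisfies $c_0\le\mu-(k-1)=1+\epsilon$. We have
\[
\Phi=A\cos s\csc^3s+A_2\csc^2s+c_0\cot s+\Phi_1,\qquad A>0 .
\]
Choose the sign of $\Psi$ so that $\Psi\sim As^{-3}$ at $0$, and put $\Delta=\Phi-\Psi$. The relation $\Delta(\Phi+\Psi)=-\Phi'-\mu^2$ shows that $\Delta=\frac3{2s}+\Delta_0+\Delta_1s+\cdots$. Hence
\[
\Psi=A\csc^3s+A_2\cos s\csc^2s+\beta\csc s+\Psi_1
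\]
for some $\beta\in\R$, and
\[
\Delta=\Big(c_0\cos s-\beta-\frac A{1+\cos s}\Big)\csc s+\frac{A_2}{1+\cos s}+\Phi_1-\Psi_1 .
\]
The expression in parentheses equals $\frac32$ at $s=0$. Using $|\beta_j|\le c_j$ and $(1-|\cos s|)\csc^2s\ge\frac12$, we find
\[
\Delta_1=\frac14-\frac A8-\frac{c_0}2-\sum_{j\ge1}\frac{c_j-\beta_j\cos s_j}{\sin^2s_j}\le\frac14-\frac\mu2<0 .
\]
Equation~\eqref{square} can be written as $\Phi'+2\Delta\Phi-\Delta^2+\mu^2=0$. Its coefficients of $s^{-3}$ and $s^{-2}$ give $A_2=-2A\Delta_0$ and
\[
2c_0-\tfrac94=4A\Delta_0^2-2A\Delta_1>0 .
\]
Thus $1+\epsilon\ge c_0>\frac98$.

\smallskip
\emph{Case 3: $M<1$.} Now $\Theta'>0$, so $\Phi$ has $k$ simple real poles $s_0,\dots,s_{k-1}$ with $c_j\ge1$. The remaining two poles are $s_*$ and $\overline{s_*}$, with $\tau:=\im s_*>0$. Let $c_*$ and $\kappa c_*$ be the residues of $\Phi$ and $\Psi$ at $s_*$, so that $\kappa^2=1-1/c_*$. All sums below are over $0\le j\le k-1$. Put
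\[
B=-\re c_*,\qquad e=\sum e_j,\qquad a=1+e,\qquad B_0=\frac{4ae}{8a+1}.
\]
Adding the residues gives $e=2B+\epsilon$. Also $0<M-m=\mu e_0/(1+e_0)\le\mu e/(1+e)$, so $e>0$. The inequality $e/(1+e)<9\epsilon/(1+\epsilon)$ is equivalent to $B<B_0$. We assume $B\ge B_0$ and derive a contradiction.

Comparing residues at $s_*$ in~\eqref{square}, we get
\[
\sum\frac{c_j\cos(s_*-s_j)-\kappa\beta_j}{\sin(s_*-s_j)}+\overline{c_*}\,\frac{\cosh2\tau-|\kappa|^2}{i\sinh2\tau}=0 .
\]
Write $\kappa=\kappa_1+i\kappa_2$, $\omega=B(|\kappa|^2-1)/2$, and
\[
\sin(s_*-s_j)=i\sinh\tau\cosh\tau\,(x_j+iy_j).
\]
Then $x_j^2\cosh^2\tau+y_j^2\sinh^2\tau=1$. In particular $|x_j|<1$ and $\sinh^2\tau=(1-x_j^2)/(x_j^2+y_j^2)$. Multiplying the residue identity by $i\sinh\tau\cosh\tau$ and taking real parts gives
\[
\sum\frac{c_j-\beta_j(\kappa_1x_j+\kappa_2y_j)}{x_j^2+y_j^2}+\omega-B\sinh^2\tau=0 .
\]
Distribute the last two terms over the sum with the weights $w_j=e_j/e$. The result is $\sum Z_j/(x_j^2+y_j^2)=0$, where
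\[
Z_j=c_j-\beta_j(\kappa_1x_j+\kappa_2y_j)+w_j\left(\omega(x_j^2+y_j^2)-B(1-x_j^2)\right).
\]
We will show that every $Z_j$ is positive.

First we estimate $\kappa$. The number $\zeta=\kappa^2-1=-1/c_*$ satisfies $\re\zeta=B|\zeta|^2$. Hence $|\kappa|^4=1+(2+1/B)\re\zeta$ with $0<\re\zeta\le1/B$. It follows that $0<\omega\le\frac12$ and
\[
\kappa_1^2=\Big(1+\frac\omega B\Big)\Big(1+\frac{2\omega}{2B+1}\Big),\qquad\kappa_2^2=\frac{\omega(1-2\omega)}{B(2B+1)} .
\]
For fixed $\omega$, neither expression decreases when $B$ is replaced by $B_0$. Put
\[
\theta=\frac{ae}{2B_0(2B_0+1)}=\frac{(8a+1)^2}{8(8a^2+1)}\le\frac98 .
\]
Then $ae\kappa_2^2/(4\omega)\le\theta(\frac12-\omega)$, and
\[
\sqrt{ae}\,|\kappa_1|\le K(\omega):=\sqrt{2\theta(B_0+\omega)(2B_0+1+2\omega)} .
\]
The function $K$ is concave, $K(\frac12)=a+\frac12$, and
\[
K'(\tfrac12)=\frac{2\theta(4B_0+3)}{2a+1}=1+\theta+\frac{30a-3}{8(8a^2+1)(2a+1)}>1+\theta .
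\]
Bound $K$ by its tangent line at $\frac12$. With $a'=a-\theta(\frac12-\omega)$, we obtain
\begin{equation}\label{kappa}
a-\frac{ae\kappa_2^2}{4\omega}\ge a',\qquad\sqrt{ae}\,|\kappa_1|\le a'+\omega .
\end{equation}
Since $a-2B=1+\epsilon$ and $\theta(\frac12-\omega)+\omega\le\frac9{16}$, we also have $a'-\omega>2B$.

If $e_j=0$, then $Z_j=1$. Otherwise define $t>0$ by $c_j=w_jat^2$. Then $at^2=e/e_j+e\ge a$, so $t\ge1$, and $|\beta_j|=w_jt\sqrt{ae}$. Let $x=|x_j|<1$. Minimizing over $y_j$ and using~\eqref{kappa}, we get
\begin{align*}
Z_j/w_j&\ge a't^2-(a'+\omega)tx+\omega x^2-B(1-x^2)\\
&=(t-x)(a't-\omega x)-B(1-x)(1+x)\\
&\ge(1-x)(a'-\omega-2B)>0 .
\end{align*}
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
The case $nk=0$ is~\eqref{KY}. We prove by induction on $\min(n,k)$ that
\[
M(R)-(d-\epsilon)\le\Lambda_{n,k}(\epsilon)\qquad\text{for }0<\epsilon<1,\ R\in\cR_{n,k}(\epsilon),
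\]
and that for $n,k\ge1$ the inequality is strict unless $n=1$ and $\epsilon>\frac12$. The base case is~\eqref{base}.

Let $n,k\ge1$, so that~\eqref{IH} holds. If $n=1$ and $\epsilon>\frac12$, apply Proposition~\ref{prop:large}. In all other cases, suppose that $M(R)-(d-\epsilon)\ge\Lambda_{n,k}(\epsilon)$ for some $R\in\cR_{n,k}(\epsilon)$. By Lemma~\ref{lem:exist} a maximizer exists, and it satisfies the same inequality. This contradicts Proposition~\ref{prop:two} if $n\ge2$, and Proposition~\ref{prop:small} if $n=1$.

Taking $\epsilon=d-m(R)$ gives~\eqref{main-a} with the asserted strictness; for $\epsilon\ge1$ there is nothing to prove. Applying this to $1/R$ gives~\eqref{main-b}.
\end{proof}

\section{Hypergeometric circle maps}\label{sec:hyper}

We recall the facts we need about Gegenbauer polynomials; see~\cite[Chapter 18]{DLMF} and~\cite[Proposition 3.2]{KY}. Let $-\frac12<\nu<0$ and $Y(s)=C_N^{(\nu)}(\cos s)$. Then $Y$ has $N$ simple zeros in $(0,\pi)$, $Y(0)\ne0$, and
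\begin{gather}
Y(s)=\sum_{j=0}^Nh_je^{i(2j-N)s},\qquad h_j=\frac{(\nu)_j(\nu)_{N-j}}{j!\,(N-j)!},\label{geg-sum}\\
Y''+2\nu\cot s\;Y'+N(N+2\nu)Y=0 .\label{geg-ode}
\end{gather}

\begin{proposition}\label{prop:hyper}
Let $k\ge1$, $\frac12<\epsilon<1$, and let $p,q$ be as in~\eqref{pq}. Then $R=q/p$ is a rational circle map of type $(1,k)$, with
\[
m(R)=1-k-\epsilon,\qquad M(R)=D_R(1)=m(R)+\Lambda_{1,k}(\epsilon)=\frac{k+1}{1-\epsilon}.
\]
\end{proposition}

\begin{proof}
Take $N=k+1$ and $\nu=\epsilon-1$, so that $\mu=k+\epsilon=N+\nu$. Define
\begin{equation}\label{Phi-geg}
\Phi=\nu\cot s+Y'/Y,\qquad S=\frac{\Phi+i\mu}{\Phi-i\mu}=e^{2i\Theta}.
\end{equation}
As a function of $z=e^{2is}$, $S$ is a rational circle map of degree $N+1$. It vanishes at $0$ because $\Phi\to-i\mu$ as $\im s\to+\infty$. It takes the value $1$ at the $N$ zeros of $Y$, where $\Theta'=\mu>0$, and at $s=0$, where $\Theta'=\mu/\nu<0$. So its winding number is $N-1=k$, and its type is $(k+1,1)$. Hence $R:=z/S$ has type $(1,k)$.

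By~\eqref{geg-ode}, $\Phi'+\Phi^2+\mu^2=\nu(\nu-1)\csc^2s>0$. The identity~\eqref{V} shows that $D_R\ge1-\mu$, with equality at the zeros of $Y$. Also $D_R(1)=1-\mu/\nu=(k+1)/(1-\epsilon)$, which is the maximum by Proposition~\ref{prop:large}.

It remains to identify $R$. By~\eqref{geg-sum}, with $h_{N+1}=0$,
\begin{align*}
e^{i(N-1)s}(\Phi+i\mu)Y\sin s&=\sum_{j=0}^N\big((j+\nu)h_j-(j+1)h_{j+1}\big)z^j\\
&=\nu\sum_{j=0}^N\frac{(\nu+1)_j(\nu-1)_{N-j}}{j!\,(N-j)!}\,z^j=\frac{\nu(\nu-1)_N}{N!}\,p(z).
\end{align*}
Dividing this identity by its complex conjugate gives $S=zp/q$.
\end{proof}

\section{Circle maps with prescribed extrema of the derivative}\label{sec:prescribed}

The first lemma is the construction of Bondarenko and Viazovska~\cite[Section 4]{BV}, moved to the circle.

\begin{lemma}\label{lem:nine}
Suppose $R$ has type $(n,k)$, $D_R>m$ on $\T$, and $D_R(1)-m>A>0$. Then some map $\widetilde R$ of type $(n+1,k+1)$ satisfies $D_{\widetilde R}>m$ on $\T$ and $D_{\widetilde R}(1)-m>9A$.
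\end{lemma}

\begin{proof}
Let $T$ be the circle map associated in~\eqref{cayley} with $f(x)=8A\delta^2x/(x^2+\delta^2)$. It has degree $2$ and omits $-1$ on $\T$, so its type is $(1,1)$. Its zeros and poles tend to $1$ as $\delta\to0$. Thus $\widetilde R=RT$ has type $(n+1,k+1)$ for small $\delta$.

We have $D_T(1)=f'(0)=8A$. Also $f'(x)\ge-A\min(1,8\delta^2/x^2)$, so
\[
D_T\ge-A(1+x^2)\min(1,8\delta^2/x^2).
\]
Fix $x_0>0$ such that $D_R-m>A(1+x^2)$ for $|x|\le x_0$. Then $D_{\widetilde R}>m$ for $|x|\le x_0$. On the rest of $\T$ we have $D_T\ge-8A\delta^2(1+x_0^{-2})$, so $D_{\widetilde R}>m$ there too if $\delta$ is small.
\end{proof}

\begin{lemma}\label{lem:approach}
Let $n,k\ge1$, $m<d$, and $M-m<\Lambda_{n,k}(d-m)$. Then some map $R$ of type $(n,k)$ satisfies $m(R)>m$ and $M(R)>M$.
\end{lemma}

\begin{proof}
The function $\Lambda_{n,k}$ is continuous on $(0,1)$ and tends to $\infty$ at $1$. So we can choose $0<\epsilon<\min(1,d-m)$ with $\Lambda_{n,k}(\epsilon)>M-m$. Let $j=n-1$ if $n\le k$ and $\epsilon>\frac12$, and let $j=\min(n,k)$ otherwise. Then $\Lambda_{n,k}(\epsilon)=9^jA$, where $A=\Lambda_{n-j,k-j}(\epsilon)$.

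By~\eqref{base} or Proposition~\ref{prop:hyper}, some $S\in\cR_{n-j,k-j}(\epsilon)$ has $D_S(1)=d-\epsilon+A$. Thus $D_S>m$ and $D_S(1)-m>A$. Apply Lemma~\ref{lem:nine} $j$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
The case $nk=0$ is in~\cite{KY}, so let $n,k\ge1$. If equality holds in~\eqref{main-a}, then $n=1$ and $\frac12<d-m<1$, and Proposition~\ref{prop:hyper} supplies the map. If equality holds in~\eqref{main-b}, take the reciprocal of such a map.

Suppose both inequalities are strict. We adapt the scaling argument of~\cite[Section 5]{KY}. By Lemma~\ref{lem:approach}, applied directly and to reciprocals, there are maps $R_0,R_1$ of type $(n,k)$ with
\[
m(R_0)>m,\quad M(R_0)>M,\qquad m(R_1)<m,\quad M(R_1)<M .
\]
The admissible tuples $(a_i,b_j)$ form the complement of finitely many complex hyperplanes in $\D^N$, which is connected. Join $R_0$ to $R_1$ by a path $R_t$ of maps of type $(n,k)$. Let $\rho(t)>0$ be the largest modulus of a zero or pole of $R_t$ in $\D$. For $0<r<1/\rho(t)$, obtain $R_{t,r}$ by multiplying these zeros and poles by $r$.

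If $r'<r$, then~\eqref{poisson} and the semigroup property of the Poisson kernel show that $D_{R_{t,r'}}$ is a Poisson average of the nonconstant function $D_{R_{t,r}}$. So $M(R_{t,r})$ strictly increases with $r$, and $m(R_{t,r})$ strictly decreases. Their difference tends to $0$ as $r\to0$. It tends to $\infty$ as $r\to1/\rho(t)$, because a zero or a pole reaches $\T$, and a zero and a pole cannot reach it at the same point. Hence there is a unique $r(t)$ for which $\widehat R_t:=R_{t,r(t)}$ satisfies
\[
M(\widehat R_t)-m(\widehat R_t)=M-m .
\]
By strict monotonicity and joint continuity, $r(t)$ is continuous.

If $r(0)\le1$, then $m(\widehat R_0)\ge m(R_0)>m$. If $r(0)>1$, then $M(\widehat R_0)>M$, and again $m(\widehat R_0)>m$. In the same way $m(\widehat R_1)<m$. So $m(\widehat R_t)=m$ for some $t$, and then $M(\widehat R_t)=M$.
\end{proof}

\section{Uniqueness of extremal circle maps}\label{sec:unique}

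\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The maps in the statement attain equality by Proposition~\ref{prop:hyper}. Conversely, suppose that equality holds in~\eqref{main-a}. Then $n=1$ and $\frac12<\epsilon<1$ by Theorem~\ref{thm:main}. Rotate $R$ as in Section~\ref{sec:one}. Proposition~\ref{prop:large} and~\eqref{lambda} give $c_1=\dots=c_{k+1}=1$ and $c_0=\nu:=\epsilon-1$. Therefore
\[
\Phi=\nu\cot s+Y'/Y,\qquad Y(s):=\prod_{j=1}^{k+1}\sin(s-s_j).
\]

The function $V$ in~\eqref{V} has at most simple poles at $s_1,\dots,s_{k+1}$. Being nonnegative on $\R$, it has no poles there. So $V-\nu(\nu-1)\csc^2s$ is $\pi$-periodic, has at most one simple pole modulo $\pi$, and tends to $0$ as $\im s\to\pm\infty$. It must vanish identically. This says that $Y$ solves~\eqref{geg-ode} with $N=k+1$.

The exponents of~\eqref{geg-ode} at $s=0$ are $0$ and $1-2\nu\in(1,2)$. Hence its solutions analytic at $0$ are the multiples of $C_N^{(\nu)}(\cos s)$. Thus $\Phi$ is the function in~\eqref{Phi-geg}, and $R=q/p$.
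\end{proof}

\begin{example}
For a quotient of two distinct disk automorphisms of type $(1,1)$ we have $m<0<M$, and~\eqref{main-a} becomes
\[
M<8|m|\quad\text{if }|m|\le\tfrac12,\qquad M\le\frac2{1-|m|}\quad\text{if }\tfrac12<|m|<1 .
\]
Inequality~\eqref{main-b} is the same with $M$ and $|m|$ interchanged. The first bound is approached when the zero and the pole merge at a point of $\T$, and it is never attained. The second is attained. For instance, up to rotations, the only map of type $(1,1)$ with $m=-\frac34$ and $M=8$ is
\[
R(z)=\frac{5z^2-30z+21}{21z^2-30z+5}.
\]
\end{example}

\end{document}
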